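# Three-body scattering: Time reversal and the range of the Khuri-Treiman equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how far the elastic Khuri-Treiman equation can be imposed on a $3\to3$ amplitude that is unitary and symmetric under time reversal. For three identical scalars in the $S$-wave, we construct such an amplitude that obeys the equation for all squared subenergies below any $\Lambda<\Lambda_*=(\sqrt s-m)^2(\sqrt s+m)/(\sqrt s-3m)$. The bound is sharp: unless the two-body amplitude vanishes at one specified point, no symmetric amplitude exists for $\Lambda>\Lambda_*$, whatever the subtractions. In particular, the ladder generated by the purely elastic equation is not unitary. With the new ladder, resonances obey an algebraic unitarity condition, and the factorization of the resonance kernel becomes a geometrically convergent expansion.

## I. Introduction

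The parameters of a resonance that decays to three hadrons depend on how the rescattering of the decay products is described. Two descriptions are in common use. The first iterates one-particle exchange together with a real short-range kernel [1,2]. Its unitarity and the equivalence of its variants are established [3], and it has been extended to general partial waves [4]. The second is the Khuri-Treiman (KT) equation [5,6]. It imposes two-body unitarity in the scattering region, $\sigma>(\sqrt s+m)^2$, and continues it to the decay region with a dispersion relation in the squared subenergy $\sigma$. It is a standard tool for Dalitz-plot analyses [7,8].

Mikhasenko et al. [9] combined the two. They wrote the amplitude as a ladder plus a dressed resonance term, postulated that the resonance kernel factorizes, and obtained an algebraic unitarity condition. For the ladder they proposed the resolvent of the KT equation. They noted that its kernel breaks time-reversal symmetry and left this problem open.

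The problem is an old one. Aitchison and Pasquier showed that the KT resolvent has the three-body discontinuity [10], a result that current analyses invoke [8]. Zhang and Guo recently derived this discontinuity for a $3\to3$ amplitude built from a subenergy dispersion relation [11]. However, a discontinuity relation expresses conservation of probability only if the amplitude is symmetric, as pointed out by Pasquier and Pasquier [12] and stressed by Aitchison [13]. The familiar way to obtain a symmetric kernel is to drop the integration over negative $\sigma$. This alters the discontinuity from $\sigma=(\sqrt s+m)^2$ upwards, that is, in the region where the KT condition is formulated.

In this paper we find how much of the scattering region can be retained. In the setting of Ref. [9], unitarity, time reversal and the elastic KT equation are compatible up to

$$
\Lambda_*=\frac{(\sqrt s-m)^2(\sqrt s+m)}{\sqrt s-3m}
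=(\sqrt s+m)^2+4m^2\,\frac{\sqrt s+m}{\sqrt s-3m},
\tag{1}
$$

and not beyond. Both parts of the statement hold to all orders in the two-body interaction. To our knowledge, neither has been obtained before. We also remove the factorization postulate.

The argument starts from an exact formula for the antisymmetric part of the KT kernel. It pairs a function singular to the right of the decay region with one singular to the left. Such a pair can be cancelled by an inelastic source if the two singularities are far enough away in a conformal variable. The variable is that of Cutkosky, Deo and Ciulli [14], and the cancellation is related to Bernstein's theory of separately analytic functions [15].

Section II contains the construction of the ladder. Resonances and factorization are treated in Sec. III. In Sec. IV we prove that Eq. (1) cannot be improved, and Sec. V summarizes. The estimates used throughout are derived in Appendix A.

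## II. A unitary and symmetric model

We consider three identical scalars with $S$-wave interactions and zero total angular momentum. We set $m=1$, fix a real $M=\sqrt s>3$, and write

$$
\sigma_m=(M-1)^2,\qquad b=(M+1)^2,\qquad I=[4,\sigma_m],\qquad U(\sigma)=\lambda^{1/2}(s,\sigma,1).
$$

The two-body amplitude $t(\sigma)$ is continuous for $\sigma\le\sigma_m$ and real below threshold. On $I$ it is nonzero almost everywhere and obeys $\operatorname{Im}t=\rho|t|^2$, with $\rho=\sqrt{1-4/\sigma}$. As in Ref. [9], its left-hand cut is ignored.

Kernels are multiplied with the measure $d\mu=U\,d\sigma$ on $I$, and $t$ acts by multiplication. Amplitudes are square-integrable kernels. The superscript $T$ interchanges the arguments, $*$ is complex conjugation, and $\dagger$ is both. Our $t$ and amputated amplitude $\mathcal T$ are those of Ref. [9] divided by $16\pi$ and $3\pi s$, respectively.

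With $\sigma=(M-z)(M-1/z)$, $z\ge1$, and similarly $a\leftrightarrow z_a$, the $S$-wave projection of one-particle exchange is the symmetric function

$$
\mathcal E(\sigma,a)=\frac{2}{\pi U(\sigma)U(a)}\ln\frac{v_a(z)-i0}{v_a(1/z)-i0},\qquad
v_a(z)=\Big(M-\frac1{z_a}\Big)z+\frac{M-z_a}{z}-a .
\tag{2}
$$

The zeros $z_\pm$ of $v_a$ correspond to the roots $x_\pm(a)$ of the Kibble function,

$$
\phi(\sigma,a)=\sigma a(s+3-\sigma-a)-(s-1)^2=-a(\sigma-x_+)(\sigma-x_-).
$$

On $I\times I$ one has $\operatorname{Im}\mathcal E=2\theta(\phi)/[U(\sigma)U(a)]$.

Time reversal requires $\mathcal T=\mathcal T^T$. The unitarity equation of Ref. [9], multiplied by $t^*$ on the left and $t$ on the right, is equivalent to

$$
\mathcal G-\mathcal G^\dagger=2i\,\mathcal G^\dagger\Gamma\mathcal G,\qquad
\mathcal G=t+t\mathcal Tt,\qquad \Gamma=\rho+\operatorname{Im}\mathcal E .
\tag{3}
$$

The operator $\Gamma$ represents the Dalitz-plot integral,

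$$
\langle f,\Gamma f\rangle=\frac13\iint d\sigma_1d\sigma_2\,\big|f(\sigma_1)+f(\sigma_2)+f(\sigma_3)\big|^2 .
\tag{4}
$$

Suppose that $\mathcal T=\mathcal B+\mathcal Bt\mathcal T$ with $\mathcal B=\mathcal E+Y$. Then $\mathcal G=tF$ with $F=1+\mathcal B\mathcal G$, and two-body unitarity gives $F^\dagger\mathcal G-\mathcal G^\dagger F=2i\mathcal G^\dagger\rho\mathcal G$. Therefore

$$
\mathcal G-\mathcal G^\dagger-2i\,\mathcal G^\dagger\Gamma\mathcal G=\mathcal G^\dagger(Y-Y^\dagger)\mathcal G .
\tag{5}
$$

This is the known fact that a real symmetric $Y$ gives a unitary and symmetric amplitude [2,3,9].

We use the KT equation in its single-variable form [10,12,16],

$$
\mathcal F(\sigma)=\mathcal C(\sigma)+\int_{-\infty}^{\sigma_m}da\,A_a(\sigma)\,t(a)\,\mathcal F(a).
$$

For $a\ge0$ the Aitchison-Pasquier kernel is $A_a(\sigma)=U(a)\mathcal E(\sigma,a)$. For $a<0$ one has $z_+<0<z_-<1/M$, so that $x_+\ge b$ and $x_-<0$. The logarithm in Eq. (2) then splits as $U(a)\operatorname{Re}\mathcal E=A_a+H_a$, where

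$$
A_a(\sigma)=\frac{2}{\pi U(\sigma)}\ln\frac{z(z-z_+)}{1-zz_+}
=\frac2\pi\int_{\ln|z_+|}^\infty\frac{dw}{s+1+2M\cosh w-\sigma},
\tag{6}
$$

$$
H_a(\sigma)=\frac{2}{\pi U(\sigma)}\ln\left|\frac{1-z_-/z}{1-zz_-}\right|
=\frac2\pi\,\mathrm{PV}\!\int_{-\infty}^{x_-}\frac{dx}{U(x)(\sigma-x)} .
\tag{7}
$$

The KT kernel keeps only the part $A_a$, which has no left-hand cut (cf. Eq. (A3) of Ref. [16]). Since $|z_+|=1$ at $a=1-M$, the cut of $A_a$ starts at $\hat x=x_+(a)$ for $a\le1-M$ and at $\hat x=b$ for $1-M\le a<0$.

Let $\Lambda>b$ and $\mathbb C_\Lambda=\mathbb C\setminus[\Lambda,\infty)$. Choose $a_c<1-M$ with $x_+(a_c)\ge\Lambda$. We call $\mathcal T$ *elastic up to* $\Lambda$ if it has a square-integrable extension to $\sigma\in[a_c,\sigma_m]$ such that, for $\sigma'\in I$,

$$
\mathcal T(\sigma,\sigma')=\mathcal E(\sigma,\sigma')+\int_{a_c}^{\sigma_m}da\,A_a(\sigma)t(a)\mathcal T(a,\sigma')+\mathcal C(\sigma,\sigma').
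\tag{8}
$$

Here $\mathcal C$ is a *source*, by which we mean a function of $\sigma$ that is analytic in $\mathbb C_\Lambda$ and takes values in $L^2(I,d\mu)$.

A source may contain arbitrary subtractions and arbitrary inelastic contributions above $\Lambda$, but no left-hand or complex singularities. The choice of $a_c$ is immaterial, because $A_a$ is analytic in $\mathbb C_\Lambda$ for $a<a_c$. The KT ladder $\mathcal L_0$ of Refs. [9,10] is elastic up to every $\Lambda$ whenever its defining integral converges. Our first result is the following.

*For every $b<\Lambda<\Lambda_*$ there is a real symmetric kernel $Y$ such that $\mathcal L=\mathcal B+\mathcal Bt\mathcal L$, with $\mathcal B=\mathcal E+Y$, has a unique solution. This ladder is unitary, symmetric and elastic up to $\Lambda$.*

We first explain the origin of $\Lambda_*$. The function

$$
\zeta(\sigma)=-\cosh\eta(\sigma),\qquad
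\eta(\sigma)\propto\int_\sigma^4\frac{dx}{\sqrt{(4-x)(\sigma_m-x)(\Lambda-x)}},
\tag{9}
$$

normalized by $|\eta(\sigma_m)|=\pi$ and $\eta>0$ for $\sigma<4$, maps $\mathbb C_\Lambda$ onto an ellipse and $I$ onto its focal segment $[-1,1]$. Let $r=\exp|\operatorname{Re}\eta|$. Then $\ln r$ is harmonic in $\mathbb C_\Lambda\setminus I$, with $r=1$ on $I$ and $r=R$ on $[\Lambda,\infty)$. In terms of complete elliptic integrals,

$$
R=\exp\big[\pi\mathbf K'(k)/\mathbf K(k)\big],\qquad k^2=\frac{\sigma_m-4}{\Lambda-4}.
$$

The Möbius involution $(x-\sigma_m)(\sigma_m-x')=(\sigma_m-4)(\Lambda-\sigma_m)$ interchanges $I$ and the cut, so it sends $r$ to $R/r$. Moreover, $r$ grows as one moves away from $I$ along the real axis. For $a<0$, put $r_+=r(\hat x)$ and $r_-=r(x_-)$. It follows that

$$
\operatorname{sign}(r_+r_--R)=\operatorname{sign}\big[\omega(a)-(\sigma_m-4)(\Lambda-\sigma_m)\big],\qquad
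\omega(a)=(\hat x-\sigma_m)(\sigma_m-x_-).
\tag{10}
$$

For $a\le1-M$, the identity $\phi(\sigma_m,a)=-\sigma_m(M+1-a)^2$ gives

$$
\omega(a)=\sigma_m\frac{(M+1+|a|)^2}{|a|}\ \ge\ 4\sigma_m(M+1)=(\sigma_m-4)(\Lambda_*-\sigma_m),
\tag{11}
$$

with equality only at $a_*=-(M+1)$. For $1-M\le a<0$ one has $x_-\le1-M$, so $\omega(a)\ge\omega(1-M)>\omega(a_*)$. Thus $r_+r_->R$ for all $a<0$ if and only if $\Lambda<\Lambda_*$.

Next we sum the rescattering below threshold, which is generated by the real operator

$$
\Delta F=\int_{a_c}^4da\,A_a\,t(a)F(a).
$$

On $I$ write $\zeta=\cos\vartheta$. Let $e_n$ be the Chebyshev polynomials in $\zeta$, and let $c_n(F)$ be the cosine coefficients of $F$ on $I$. Define $\Pi_NF=\sum_{n<N}c_n(F)e_n$ and $Q_N=1-\Pi_N$, so that $Q_N$ performs $N$ subtractions. For functions on $[a_c,\sigma_m]$ we use the norms

$$
\|F\|_I^2=\int_I|F|^2d\vartheta,\qquad
\|F\|_N^2=\|F\|_I^2+\int_0^{\eta(a_c)}|F|^2e^{-2N\eta}d\eta,\qquad
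|g|_q^2=\|g\|_0^2+\sum_nq^{2n}|c_n(g)|^2 .
\tag{12}
$$

The last is used only when $g$ agrees, where $r<q$, with a function analytic in that region. The norm $\|\cdot\|_I$ dominates that of $L^2(I,d\mu)$. Constants $C$ below do not depend on $N$ or $n$. Appendix A shows that

$$
\|Q_Ng\|_N\le Cq^{-N}|g|_q,\qquad
\|\Pi_NF\|_N\le C\|\Pi_NF\|_I,\qquad
\|Q_N\Delta F\|_N\le\epsilon_N\|F\|_N,
\tag{13}
$$

for $1\le q\le R$, with $\epsilon_N=O(N^{-3/2}\ln N)$.

Fix $N_0$ such that $\epsilon_N\le1/2$ for $N\ge N_0$. For these $N$, the series for $P_N=(1-Q_N\Delta)^{-1}$ converges, however strong the interaction is. We abbreviate

$$
\Delta'=Q_{N_0}\Delta,\qquad P=P_{N_0},\qquad Z_N=1-P_N\Pi_N .
$$

Applying $Q_N$ to $(1-\Delta')Pg=g$ gives $(1-Q_N\Delta)Pg=\Pi_NPg+Q_Ng$. Hence

$$
Z_NPg=P_NQ_Ng,\qquad \|Z_NPg\|_N\le Cq^{-N}|g|_q .
\tag{14}
$$

Taking differences in $N$ yields, for $q>1$, an expansion $Pg=\sum_ng_n$ on $I$. Each $(1-\Delta)g_n$ is a polynomial in $\zeta$, and (see Appendix A)

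$$
\|g_n\|_I\le Cq^{-n}|g|_q,\qquad
\|g_n\|_0+\sup_{\mathbb C_\Lambda}|(1-\Delta)g_n|\le C(R/q)^n|g|_q .
\tag{15}
$$

All these operations preserve reality. Equations (13) and (14) also hold for functions with values in $L^2(I,d\mu)$, as one sees component by component.

We can now build the kernel. When both arguments are negative, $\mathcal E$ stands for its real part. A transposed operator on the right acts on the second argument. Define

$$
Y_0=P\big(\Delta\mathcal E-\Delta'\mathcal E\Delta'^T\big)P^T
=P\Delta'\mathcal E+P\,(\Pi_{N_0}\Delta\mathcal E)\,P^T .
\tag{16}
$$

By the second form, $(1-\Delta)(\mathcal E+Y_0)-\mathcal E$ is a polynomial in $\zeta(\sigma)$, and hence a source. In the first form, $\Delta'\mathcal E\Delta'^T$ is symmetric, while

$$
\Delta\mathcal E=\int_{a_c}^4da\,\frac{t(a)}{U(a)}\,A_a\otimes\big[A_a+\theta(-a)H_a\big].
$$

The violation of time reversal is therefore given exactly by

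$$
Y_0-Y_0^T=\int_{a_c}^0da\,\frac{t(a)}{U(a)}\big[PA_a\otimes PH_a-PH_a\otimes PA_a\big].
\tag{17}
$$

Let $\Lambda<\Lambda_*$. The radii $r_\pm$ extend continuously to $[a_c,0]$, where $r_\pm>1$ and $r_+r_->R$. For small $\delta>0$, the numbers $q_\pm=r_\pm^{1-\delta}$ satisfy the same inequalities uniformly in $a$. The norms $|A_a|_{q_+}$ and $|H_a|_{q_-}$ are then uniformly bounded. Expand $PA_a=\sum\alpha_j$ and $PH_a=\sum\beta_n$ as in Eq. (15), and set

$$
W_a=\sum_{j\le n}\alpha_j\otimes\beta_n-\sum_{j>n}\beta_n\otimes\alpha_j .
\tag{18}
$$

In each term, the factor of lower order carries the argument $\sigma$. By Eq. (15), the series for $W_a$, and the series for $(1-\Delta)W_a$ on all of $\mathbb C_\Lambda$, are dominated by

$$
\sum_{j\le n}\Big(\frac R{q_+}\Big)^jq_-^{-n}+\sum_{j>n}\Big(\frac R{q_-}\Big)^nq_+^{-j}
\le C\sum_n\Big(\frac{R}{q_+q_-}\Big)^n<\infty .
$$

Thus $(1-\Delta)W_a$ is a source. On $I\times I$, the difference $W_a-W_a^T$ equals the bracket in Eq. (17). Consequently,

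$$
Y=Y_0-\int_{a_c}^0da\,\frac{t(a)}{U(a)}\,W_a
\tag{19}
$$

is real and symmetric on $I\times I$, and $\mathcal B=\mathcal E+Y$ obeys

$$
(1-\Delta)\mathcal B=\mathcal E+\mathcal C_0
\tag{20}
$$

with a source $\mathcal C_0$.

It remains to solve the ladder equation. The kernel $\mathcal Bt$ is square integrable, because the singularities of the logarithm in Eq. (2) are square integrable with the measure $d\sigma/U=|dz|/z$. Define the real functions

$$
u_i=Pe_i,\qquad i=0,1,\dots
$$

Each $(1-\Delta)u_i$ is a polynomial in $\zeta$, so adding $u_i\otimes u_j$ to $\mathcal B$ preserves Eq. (20). For $N\ge N_0$, the first $N$ of these functions span the range of $P_N\Pi_N$. Equation (13) gives $\|P_N\Pi_NF-\Pi_NF\|_I\le C\epsilon_N\|F\|_I$, so the $u_i$ are complete in $L^2(I,d\mu)$.

Choose one of them, $u$, that is not orthogonal to $\sigma-(s+3)/3$. Suppose that $F=(\mathcal B+i\,u\otimes u)tF$, and put $f=tF$. The imaginary part of $\langle f,F\rangle$ gives

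$$
\langle f,\Gamma f\rangle+|\langle u,f\rangle|^2=0 .
$$

By Eq. (4), $\sum_if(\sigma_i)$ vanishes on the Dalitz plot. Differentiating in $\sigma_1$ and $\sigma_2$ shows that $f$ is linear, and therefore proportional to $\sigma-(s+3)/3$. Since also $\langle u,f\rangle=0$, we get $f=F=0$.

By the analytic Fredholm theorem, $1-(\mathcal B+\chi\,u\otimes u)t$ is then invertible for all real $\chi$ outside a discrete set. We include such a term in $Y$ if necessary. The solution $\mathcal L=\mathcal B(1+t\mathcal L)$ is symmetric, and it is unitary by Eq. (5). Equation (20) gives

$$
\mathcal L=\mathcal E+\mathcal Et\mathcal L+\Delta\mathcal L+\mathcal C_0(1+t\mathcal L),
$$

which is Eq. (8). This completes the construction.

## III. Factorization of the resonance kernel

We keep $b<\Lambda<\Lambda_*$ and the ladder just obtained. The dressed vertices and their loop integrals are

$$
\mathcal K_i=(1+\mathcal Lt)u_i,\qquad \mathcal J_{ij}=\int_Id\mu\;u_i\,t\,\mathcal K_j .
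$$

Since $\mathcal K_i=u_i+\mathcal Bt\mathcal K_i$, Eq. (20) shows that every $\mathcal K_i$ solves the KT equation for a decay amplitude, with an inhomogeneous term analytic in $\mathbb C_\Lambda$.

Let $\mathcal X$ be a real symmetric $N\times N$ matrix with $\det(1-\mathcal X\mathcal J)\ne0$. Adding $\sum\mathcal X_{ij}u_i\otimes u_j$ to $\mathcal B$ and summing gives

$$
\mathcal T_N=\mathcal L+\sum_{i,j<N}\widehat{\mathcal R}_{ij}\,\mathcal K_i\otimes\mathcal K_j,\qquad
\widehat{\mathcal R}=(1-\mathcal X\mathcal J)^{-1}\mathcal X .
\tag{21}
$$

By Eqs. (5) and (20), this amplitude is unitary, symmetric and elastic up to $\Lambda$. Equation (3) for the ladder gives $\mathcal J-\mathcal J^\dagger=2i\Sigma$, and hence

$$
\widehat{\mathcal R}-\widehat{\mathcal R}^\dagger=2i\,\widehat{\mathcal R}^\dagger\Sigma\,\widehat{\mathcal R},\qquad
\Sigma_{ij}=\langle t\mathcal K_i,\Gamma\,t\mathcal K_j\rangle .
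\tag{22}
$$

The matrix $\Sigma$ of Dalitz-plot overlaps is real, because $\mathcal J$ is symmetric. Equations (21) and (22) have the form proposed in Ref. [9]. Our second result is that they describe the general amplitude.

*Let $\mathcal T$ be unitary, symmetric and elastic up to $\Lambda$, and let $1+t\mathcal T$ be invertible. There are real symmetric matrices $\mathcal X$ such that, for every $q<R$,*

$$
\|\mathcal T-\mathcal T_N\|=O(q^{-N})
\tag{23}
$$

*in the Hilbert-Schmidt norm.*

The invertibility condition says that the kernel $\mathcal B'=\mathcal T(1+t\mathcal T)^{-1}$, which plays the role of a $K$-matrix, is finite at the chosen $s$. This kernel is symmetric. Since $\mathcal G$ has dense range, Eq. (5) shows that $\mathcal B'-\mathcal E$ is also Hermitian. Thus $V=\mathcal B'-\mathcal B$ is real and symmetric on $I\times I$.

Equation (8) gives $(1-\Delta)\mathcal B'=\mathcal E+\mathcal C(1+t\mathcal T)^{-1}$. Subtracting Eq. (20), we find $V=P\mathcal C_1$ with a source $\mathcal C_1$. Every source has $|\mathcal C_1|_q<\infty$ for $q<R$.

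Let $O_N$ be the orthogonal projector in $L^2(I,d\mu)$ on the span of $u_0,\dots,u_{N-1}$. Equation (14) gives $\|(1-O_N)V\|\le\|Z_NV\|\le Cq^{-N}$. By symmetry,

$$
\|V-O_NVO_N\|\le2Cq^{-N}.
$$

We choose $\mathcal X$ to represent $O_NVO_N$. The operator $1-\mathcal B't$ has the bounded inverse $1+\mathcal Tt$, so the solution of the ladder equation depends on the kernel in a Lipschitz way near $\mathcal B'$. This proves Eq. (23).

The rate depends only on kinematics. For $\sqrt s=4m$ and $\Lambda$ close to $\Lambda_*=45m^2$, one has $k^2\simeq5/41$ and $1/R\simeq0.008$.

## IV. The limit of the Khuri-Treiman equation

The series (18) is only one way to cancel the asymmetry. We now show that no other way reaches further.

*If $\Lambda>\Lambda_*$ and $t(a_*)\ne0$, where $a_*=-m(\sqrt s+m)$, then no symmetric amplitude is elastic up to $\Lambda$.*

Suppose that such an amplitude $\mathcal T$ exists. It remains elastic when $\Lambda$ is lowered, so we may take $\Lambda$ as close to $\Lambda_*$ as we wish. By Eqs. (10) and (11), we can then choose a closed interval $\mathcal N$ around $a_*$ with these properties:

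- On $\mathcal N$, the function $t$ has no zero, $a<1-M$, and $b<x_+<\Lambda$.
- At $a_*$, one has $r_+r_-<R$.
- On the closure of $[a_c,0]\setminus\mathcal N$, one has $r_+r_->R$.

Equations (12)–(17) did not use $\Lambda<\Lambda_*$ and remain valid. Put $\mathcal B_1=\mathcal E+Y_0$. By Eqs. (8) and (16), $(1-\Delta')[\mathcal T-\mathcal B_1(1+t\mathcal T)]$ is a source $\mathcal C_2$. On $I\times I$ we thus have $(1-\mathcal B_1t)\mathcal T=\mathcal B_1+P\mathcal C_2$, and

$$
(1-\mathcal B_1t)\,\mathcal T\,(1-t\mathcal B_1^T)=\mathcal B_1-\mathcal B_1t\mathcal B_1^T+P\mathcal C_3,
$$

where $\mathcal C_3=\mathcal C_2(1-t\mathcal B_1^T)$ is again a source. The left-hand side is symmetric, so

$$
Y_0-Y_0^T=(P\mathcal C_3)^T-P\mathcal C_3 .
\tag{24}
$$

We will see that high moments of the two sides decay at different rates.

For $n\ge N\ge N_0$, define $\lambda_n(F)=c_n(Z_NF)$. This depends only on the values of $F$ on $I$, and

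$$
\lambda_n(F)=c_n(F)-c_n(Q_N\Delta P_N\Pi_NF)=\frac2\pi\int_0^\pi d\vartheta\,\big[\cos n\vartheta-\gamma_n(\vartheta)\big]F .
$$

Here $\gamma_n$ is a cosine polynomial of degree below $N$. Equation (13) gives $\|\gamma_n\|_I\le C\epsilon_N$, so that $\sup|\gamma_n|\le C\epsilon_N\sqrt N\to0$.

The weights must vanish at the endpoints if the moments are to be bounded on $L^2(I,d\mu)$. The weights of $\lambda_{2N}$ and $\lambda_{2N+1}$ have endpoint values $(1,1)+o(1)$ and $(1,-1)+o(1)$. For $n=N$ and $n=N+1$, we can therefore subtract bounded multiples of them from $\lambda_n$ to obtain moments $\tilde\lambda_n$ whose weights vanish at $\vartheta=0,\pi$.

These weights are uniformly bounded and have degree at most $2N+1$. By Bernstein's inequality they are bounded by $CN\sin\vartheta$. Since $\sin^2\vartheta\,d\vartheta\le C\,d\mu$, the norm of $\tilde\lambda_n$ on $L^2(I,d\mu)$ is $O(N)$. Moreover, Eqs. (13) and (14), with $P_N=1+Q_N\Delta P_N$, give

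$$
\big|\tilde\lambda_n(Pg)-c_n(g)\big|\le C\big(\epsilon_N+q^{-N}\big)\,q^{-N}|g|_q .
\tag{25}
$$

Now apply $\tilde\lambda_N\otimes\tilde\lambda_{N+1}$ to Eq. (24). The right-hand side is $O(Nq^{-N})$ for every $q<R$. On the left-hand side we use Eq. (17). The integral outside $\mathcal N$ is $O(R^{-N})$, by Eq. (25) with $q_\pm=r_\pm^{1-\delta}$.

For $a\in\mathcal N$, the nearest singularities of $A_a$ and $H_a$ are logarithmic branch points at $x_+$ and $x_-$, with coefficients $-2/(\pi|U(x_\pm)|)$. For $\zeta_0=(q+1/q)/2$ one has

$$
-\ln(\zeta_0\mp\zeta)=\text{const}+2\sum_{n\ge1}\frac{(\pm1)^n}{nq^n}\,e_n .
$$

Darboux's method [17] then gives, uniformly on $\mathcal N$,

$$
c_n(A_a)=\frac{4\,r_+^{-n}}{\pi n|U(x_+)|}\big[1+O(1/n)\big],\qquad
c_n(H_a)=\frac{4\,(-1)^nr_-^{-n}}{\pi n\,U(x_-)}\big[1+O(1/n)\big].
\tag{26}
$$

In particular, $|A_a|_{r_+}$ and $|H_a|_{r_-}$ are bounded, so Eq. (25) applies with $q=r_\pm$. Its error is negligible compared with Eq. (26), because $N\epsilon_N\to0$. The contribution of $\mathcal N$ is therefore

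$$
\frac{16\,(-1)^{N+1}}{\pi^2N^2}\int_{\mathcal N}da\,
\frac{t(a)\,\big(r_+^{-1}+r_-^{-1}\big)}{U(a)\,|U(x_+)|\,U(x_-)}\,(r_+r_-)^{-N}\big[1+o(1)\big].
\tag{27}
$$

The integrand has a fixed sign, and $r_+r_-\le R_1$ near $a_*$ for some $R_1<R$. The modulus of Eq. (27) thus exceeds a positive multiple of $N^{-2}R_1^{-N}$. Choosing $R_1<q<R$ contradicts Eq. (24) for large $N$, which proves the statement.

This answers the question left open in Ref. [9]. If $t(a_*)\neq0$, the asymmetry of the KT kernel survives in the summed ladder $\mathcal L_0$ for physical values of both subenergies, and no choice of subtractions removes it.

It also follows that $\mathcal L_0$ is not unitary. What it satisfies is the discontinuity relation [9,10]

$$
\mathcal G-\mathcal G^*=2i\,\mathcal G^*\Gamma\mathcal G .
$$

This relation and its complex conjugate show that $1+2i\Gamma\mathcal G$ has the inverse $1-2i\Gamma\mathcal G^*$. If Eq. (3) held as well, we would have $(\mathcal G^\dagger-\mathcal G^*)(1+2i\Gamma\mathcal G)=0$. Then $\mathcal L_0$ would be symmetric, which we have excluded.

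## V. Conclusions and Outlook

We have constructed a $3\to3$ amplitude that is exactly unitary, is symmetric under time reversal, and obeys the KT equation on an interval of the scattering region. The interval can extend to any $\Lambda<\Lambda_*$. If $t(a_*)\ne0$, it cannot extend beyond $\Lambda_*$. Time reversal therefore requires a singularity that the elastic equation does not contain.

For $\sqrt s=4m$, the elastic range grows from the $25m^2$ of the truncated ladder to $45m^2$. The bound diverges at the three-particle threshold. Its minimum over $s$ is $(22+10\sqrt5)m^2$, which for pions corresponds to a subenergy of $0.93$ GeV.

The resonance formalism of Ref. [9] holds with the new ladder. Each factorized truncation satisfies all three requirements exactly, and the truncations converge geometrically to any amplitude in the class that has a finite kernel.

Our statements concern a fixed real $s$. We have not studied the continuation of Eq. (19) to complex $s$, which is needed for pole searches, and we have not decided the borderline case $\Lambda=\Lambda_*$. The obstruction concerns the $3\to3$ amplitude, and does not imply that an individual KT decay amplitude is numerically inaccurate. Equation (17) provides the starting point for evaluating the size of the violation. Higher partial waves, isospin and the left-hand cut of $t$ require a separate analysis.

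## Appendix A: Derivation of the subtraction estimates

We begin with the first two bounds in Eq. (13). Hilbert's inequality [18] gives, for $y_j\ge0$,

$$
\int_0^{\ln R}\Big(\sum_{j\ge0}y_je^{-j\xi}\Big)^2d\xi\le R\sum_{j,l}\frac{y_jy_l}{j+l+1}\le\pi R\sum_jy_j^2 .
\tag{A1}
$$

Below threshold, $|e_n|=\cosh n\eta\le e^{n\eta}$. With $\xi=|\eta-\ln q|$, we find

$$
q^Ne^{-N\eta}|Q_Ng|\le
\begin{cases}
\sum_{n\ge N}q^n|c_n|\,e^{-(n-N)\xi}, & \eta<\ln q,\\[3pt]
|g|+\sum_{n<N}q^n|c_n|\,e^{-(N-n)\xi}, & \eta>\ln q .
\end{cases}
$$

Equation (A1), together with Parseval's identity on $I$, proves the first bound, with a constant independent of $q$. The finite sum in the second line, taken at $q=1$, proves the second.

For the third bound we must locate the singularities of $A_a$. Let

$$
d(x)=|x-4|+|x-\sigma_m|,
$$

whose level curves are the ordinary ellipses with foci $4$ and $\sigma_m$. For real $a<4$,

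$$
r(x)<r(a)\quad\Longrightarrow\quad d(x)<d(a).
\tag{A2}
$$

To see this, map the exterior of $I$ to the exterior of the unit disk by the Joukowski transformation. The ellipses become circles, the cut becomes a ray on the positive axis, and $a$ lies on the negative axis. Take another point $x$ on the circle through $a$, and reflect in the line through the origin that interchanges $x$ and $a$. The ray lies on the same side of this line as $x$.

On that side, $\ln r$ minus its reflection is bounded and harmonic off the ray. It vanishes on the line and on the unit circle, and it is nonnegative on the ray. The maximum principle gives $r(x)\ge r(a)$. Since the set $\{r<r(a)\}$ is connected and contains $I$, Eq. (A2) follows.

The possible real singularities $x$ of $A_a$ satisfy $x\ge x_+$ for $a\le1-M$, and $x\ge b$ for $1-M\le a<4$. Using $x_++x_-+a=s+3$ in the first case, we find in both cases

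$$
d(x)-d(a)=2(x+a-4-\sigma_m)\ge4(M-1).
\tag{A3}
$$

For $0<a<4$ there is also the complex-conjugate pair $x_\pm$. The values $\phi(4,a)=-(s-1-2a)^2$ and $\phi(\sigma_m,a)=-\sigma_m(M+1-a)^2$ give

$$
|x_\pm-4|=\frac{s-1-2a}{\sqrt a},\qquad |x_\pm-\sigma_m|=\frac{(M-1)(M+1-a)}{\sqrt a},
$$

and therefore

$$
d(x_\pm)-d(a)=\frac{(2-\sqrt a)(M-1-\sqrt a)(M+1+2\sqrt a)}{\sqrt a}.
\tag{A4}
$$

There is no singularity at $\sigma_m$, because the logarithm in Eq. (2) and $U(\sigma)$ are both odd under $z\to1/z$.

Both (A3) and (A4) exceed $4\kappa(4-a)$ for some $\kappa>0$, uniformly for $a\in[a_c,4)$. Put $a'=a-\kappa(4-a)$. Then $A_a$ is analytic in the ellipse $d\le d(a')$, and its singularities are at least a distance $\kappa(4-a)$ from it. In this ellipse,

$$
|A_a|\le C\big(1+|\ln(4-a)|\big).
$$

For $a$ away from $4$, this follows from continuity. Near $a=4$, the distance just found bounds the real part of the logarithm in Eq. (2). Its imaginary part is bounded because, along a straight segment from $\sigma_m$, the argument of the logarithm traces an algebraic curve of bounded degree. The factor $1/U$ is controlled by the maximum principle in a fixed disk around $\sigma_m$ that excludes $x_\pm$.

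In addition, $A_a(\sigma)$ is bounded for $\sigma,a\in[a_c,4]$. The function $\eta$ is strictly monotonic and behaves as $\sqrt{4-a}$ near threshold. Hence $\eta(a')\ge(1+\kappa')\eta(a)$ for some $\kappa'>0$, and $|da|\le C\eta\,d\eta$. With Eq. (A2) and Parseval's identity, we obtain

$$
|A_a|_{r(a')}\le C\big(1+|\ln\eta(a)|\big),\qquad r(a')\ge e^{(1+\kappa')\eta(a)} .
\tag{A5}
$$

The first bound of Eq. (13) and the Cauchy-Schwarz inequality now give

$$
\begin{aligned}
\|Q_N\Delta F\|_N&\le C\int d\eta\;\eta\,(1+|\ln\eta|)\,e^{-(1+\kappa')N\eta}|F|\\
&\le C\|F\|_N\Big[\int_0^\infty d\eta\;\eta^2(1+|\ln\eta|)^2e^{-2\kappa'N\eta}\Big]^{1/2}.
\end{aligned}
$$

The last factor is $O(N^{-3/2}\ln N)$, which completes Eq. (13).

Finally, we derive Eq. (15). Set $g_n=0$ for $n<N_0-1$, and

$$
g_{N_0-1}=(1-Z_{N_0})Pg,\qquad g_n=(Z_n-Z_{n+1})Pg\quad(n\ge N_0).
$$

By Eq. (14), these functions sum to $Pg$ on $I$ and satisfy $\|g_n\|_{n+1}\le Cq^{-n}|g|_q$. This gives the bounds on $\|g_n\|_I$ and $\|g_n\|_0$, since $r(a_c)<R$. The identity

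$$
(1-\Delta)P_N\Pi_N=\Pi_N-\Pi_N\Delta P_N\Pi_N
$$

shows that $(1-\Delta)g_n$ is a polynomial in $\zeta$ of degree at most $n$. By Eq. (A5), its coefficients obey

$$
|c_j(g_n)-c_j(\Delta g_n)|\le C\,r(a_c)^{\,n+1-j}\,\|g_n\|_{n+1},\qquad j\le n .
$$

Since $|e_j|\le R^j$ in $\mathbb C_\Lambda$ and $r(a_c)<R$, the sum over $j$ is at most $CR^n\|g_n\|_{n+1}$. This proves Eq. (15).
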